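\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\on{H}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\N}{\mc N}
\newcommand{\T}{\mc T}
\newcommand{\Lc}{\mc L}
\newcommand{\met}{\mathrm{met}}
\newcommand{\ps}{\p^1\setminus\{0,1,\infty\}}

\title[Relative bases for mixed Tate motives]{Relative bases for mixed Tate motives beyond the projective line minus three points}
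\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soud\`eres attached an algebraic cycle over $\ps$ to each Lyndon word in two letters. He proved that the associated bar elements are a basis of the Lie coalgebra of mixed Tate motives, relative to the ground field.

We determine how far this extends. Let $X$ be any smooth variety over a subfield $k$ of $\C$, and take as letters two or more independent units of $X$. All Lyndon words lift to the bar construction of the cycle complex of $X$ if and only if the letters come from a projective line minus $k$-rational points. For two letters, it is enough that the words $0^a1^b$ lift. This characterizes the varieties which have a relative Lyndon basis.

Behind this lies a theorem valid in every genus. The Lyndon words in two units generate, as a mixed Hodge structure, the whole geometric Lie coalgebra of the smallest curve on which powers of these units are defined.
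\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Iterated integrals and mixed Tate motives}
The multiple polylogarithms in one variable are the iterated integrals of $d\log t$ and $d\log(1-t)$. Modulo products, they are indexed by the Lyndon words in two letters $0$ and $1$; the words $0^a1^b$ give the Nielsen polylogarithms. One may replace $t$ and $1-t$ by units on another variety and ask whether the resulting integrals still come from mixed Tate motives.

In this paper $k$ is a subfield of $\C$, and a \emph{variety} is smooth, quasi-projective and geometrically connected. Extending work of Bloch and Kriz \cite{BK}, Levine \cite{Lev} attaches to a variety $X$ a commutative differential graded algebra $\N_X$ of algebraic cycles. Let $Q_X$ be the $\HH^0$ of the indecomposable elements of its bar construction. If $X$ satisfies Beilinson--Soul\'e vanishing, then $Q_X$ is the tannakian Lie coalgebra of mixed Tate motives over $X$. We do not assume this vanishing unless we say so.

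Put $V_X=(\mc O(X)^\times/k^\times)\otimes\Q$. For $V\subset V_X$, let $\T(V)$ be the graded dual of the free Lie algebra on $V^*$. An ordered basis of $V$ gives a basis $(T_W)$ of $\T(V)$ indexed by Lyndon words. The tensors of maximal length in a bar element define its \emph{symbol}, and this gives a morphism of Lie coalgebras
\[
\sigma: Q_X/Q_k\longrightarrow \T(V_X).
\]
A Lyndon word $W$ \emph{lifts} if $T_W$ is a symbol. We say that $X$ has a \emph{Lyndon basis} if $\sigma$ is bijective. This means that $Q_X$ has a basis relative to $Q_k$ indexed by the Lyndon words, whose cobracket modulo constants is dual to the free Lie bracket.

\subsection{Lyndon bases over punctured lines}
Our starting point is the following result.

\begin{thma}[Soud\`eres \cite{Sou13}]
The curve $\ps$ over $\Q$ has a Lyndon basis. It consists of the bar elements associated with the algebraic cycles of \cite{Sou12}.
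\end{thma}

Call \emph{split line} the complement of at least three $k$-rational points in $\p^1_k$. For a split line over a number field, Esnault and Levine \cite{EL,Lev} identify the relative tannakian group with the motivic fundamental group, so that a Lyndon basis exists; see also Guillou \cite{Gui}. Cycles for iterated integrals on split lines were constructed by Gangl, Goncharov and Levin \cite{GGL}, Furusho and Jafari \cite{FJ}, and Jafari \cite{Jaf}. For a number field, Kupers, Rudenko and Sierra \cite{KRS} recently proved that $Q_k$ itself is spanned by multiple polylogarithms.

In all these results the motive of the base is mixed Tate. Without this hypothesis, some words may lift while others do not. Brown and Duhr \cite{BD} found a double integral of $d\log$ forms on an elliptic curve which is not mixed Tate. On the other hand, the word $01$ lifts whenever the cup product of the two letters vanishes, and this happens on many curves of positive genus.

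\subsection{Main results}
We treat all varieties and all alphabets of units. Let $\T^{\met}(V)\subset\T(V)$ be the dual of the free metabelian Lie algebra. For two letters, it is spanned by $T_0$, $T_1$ and the $T_{0^a1^b}$ with $a,b\geq1$.

\begin{thma}[Theorem \ref{thm:lift}]
Let $X$ be a variety over $k$ and $V\subset V_X$ a subspace of dimension at least $2$. The following are equivalent:
\begin{itemize}
\item the image of $\sigma$ contains $\T^{\met}(V)$;
\item the image of $\sigma$ contains $\T(V)$;
\item $V\subset\phi^*V_Y$ for some morphism $\phi$ from $X$ to a split line $Y$.
\end{itemize}
\end{thma}

The lifts are then bar elements of cycles with decomposable boundary, as in \cite{Sou13}. The case $V=V_X$ gives the range of validity of Soud\`eres' theorem.

\begin{thma}[Theorem \ref{thm:basis} and Corollary \ref{cor:line}]
Suppose $\dim V_X\geq2$. Then $X$ has a Lyndon basis if and only if some morphism to a split line $Y$ induces an isomorphism $Q_Y/Q_k\simeq Q_X/Q_k$.

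Over a number field, the complement of three or more closed points in $\p^1_k$ has a Lyndon basis if and only if these points are fibres of one rational function over rational points.
\end{thma}

The span of the lifts in the first theorem need not be stable under the cobracket, even after adding $Q_k$: the motivic coaction creates new letters. The main point of the paper is that it creates everything it can. Call a system of units on a curve \emph{primitive} if, roughly, no power of it comes from a smaller curve (Definition \ref{def:prim}). Every curve carries a primitive pair after finitely many points are removed.

\begin{thma}[Theorem \ref{thm:gen}]
Let $Y$ be an affine complex curve of any genus with a primitive pair of units. Let $Q_{geom}(Y)$ be the Lie coalgebra of its unipotent fundamental group. Then the Lyndon words in these two letters generate $Q_{geom}(Y)$ as a mixed Hodge structure.
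\end{thma}

So the family which spans $Q_{geom}$ for $\ps$ still generates it in every genus. In particular, over a number field, two letters generate the mixed Tate motives over a split line with any number of punctures, relative to the ground field (Corollary \ref{cor:two}).

These statements are reminiscent of the Castelnuovo--de Franchis theorem in Arapura's form \cite{Ara}, and of Torelli and anabelian theorems for the Hodge theory of fundamental groups \cite{Hai87,Kae,Wan}. Here the free quotient of the fundamental group is not assumed to carry a Hodge structure. Our proof uses the difference equations of Mellin transforms, as in Loeser and Sabbah \cite{LS}, and a single-valued period matrix of the kind studied in genus $0$ by Brown and Dupont \cite{BDu}. The link between irreducibility and the absence of translation symmetries is familiar from Katz \cite{Kat}.

Two questions remain open. We give no bound on the length of a word that fails to lift. We also do not prove that $\sigma$ is always injective; Theorem \ref{thm:basis} relates this to Beilinson's rigidity conjecture.

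The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:bar} recalls the bar and cobar constructions and relates symbols to Hodge theory.
\item Section \ref{sec:split} builds cycles and a relative basis over split lines. It adapts \cite{Sou13} and \cite{EL}, and is included because we need it over any $k$.
\item Section \ref{sec:genus} proves the generation theorem.
\item Section \ref{sec:basis} deduces the results on lifts and relative bases.
\end{itemize}

\section{Bar constructions and symbols}\label{sec:bar}

\subsection{Notation and conventions}
Let $V$ have the ordered basis $f_1,\dots,f_r$, and let $\mf f$ be the free Lie algebra on the dual basis $e_1,\dots,e_r$. Put $\mf f'=[\mf f,\mf f]$ and $\mf f''=[\mf f',\mf f']$. The $T_W\in\T(V)$ are dual to the Lyndon brackets $[W]$, and we write
\[
\delta T_W=\sum_{U<U'}\alpha^W_{U,U'}\,T_U\wedge T_{U'}.
\]
The space $\T^{\met}(V)$ is the annihilator of $\mf f''$. For two letters, the coefficient of the word $0^a1^b$ vanishes on $\mf f''$, and it equals $T_{0^a1^b}$ by triangularity of the Lyndon basis. As $\mf f'/\mf f''$ has dimension $1$ in each bidegree $(a,b)$ with $a,b\geq 1$, this gives the description in the introduction.

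The shuffle algebra $T(V)$ is the ring of functions on the pro-unipotent group $\F=\exp\hat{\mf f}$. We view $\xi\in\T(V)$ as the function $g\mapsto\langle\xi,\log g\rangle$. Then $\T(V)$ generates $T(V)$, and $\T^{\met}(V)$ generates the ring $T^{\met}(V)$ of functions on the maximal metabelian quotient of $\F$.

For a weight graded commutative dg algebra $\N$ with $\N(0)=\Q$, let $B(\N)$ be the bar construction and $B_{com}(\N)$ its complex of indecomposable elements. We embed $B_{com}(\N)$ in $B(\N)$ by Hain's projector \cite{Hai86}; on $T(V)$ this is the embedding just described. The functor $B_{com}$ preserves quasi-isomorphisms, and it takes tensor products to direct sums up to quasi-isomorphism.

Let $\mf g=\bigoplus_{n\geq1}\mf g_n$ be a graded Lie algebra with each $\mf g_n$ finite dimensional. The cobar construction $\Omega(\mf g^*)$ is its Chevalley--Eilenberg algebra, and the unit $\mf g^*\to B_{com}\Omega(\mf g^*)$ is a quasi-isomorphism. A morphism $\Omega(\mf g^*)\to\N$ is the same as a solution of
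\begin{equation}\label{eq:MC}
\partial\mc Z+\tfrac12[\mc Z,\mc Z]=0,\qquad \mc Z\in\prod_n\N^1(n)\otimes\mf g_n .
\end{equation}
The adjoint morphism $\mf g^*\to B_{com}(\N)$ is
\begin{equation}\label{eq:adj}
\xi\longmapsto\Big\langle \xi,\ \log\big(1+[\mc Z]+[\mc Z|\mc Z]+\cdots\big)\Big\rangle .
\end{equation}
See \cite[Section 2]{Sou13} for this adjunction.

\subsection{The symbol}
Let $\N_X$ be Levine's algebra of quasi-finite cycles. It is contravariant in $X$, and $\HH^i(\N_X(n))$ is the motivic cohomology group $\HH^i(X,\Q(n))$ \cite[Section 4]{Lev}. Put $B_X=B(\N_X)$ and $Q_X=\HH^0(B_{com}(\N_X))$. The cobracket of $Q_X$ is the K\"unneth component of bidegree $(0,0)$ of that of $B_{com}(\N_X)$. We write $Q_X/Q_k$ for the cokernel of $Q_k\to Q_X$.

In weight $n$, the projection of $B_X$ onto the tensors of length $n$ is a chain map to $(\N_X(1)[1])^{\otimes n}$. The complex $\N_X(1)[1]$ has no cohomology in negative degrees, and its $\HH^0$ is $\mc O(X)^\times\otimes\Q$. We obtain a map
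\[
\sigma:\HH^0(B_X)\longrightarrow T(V_X).
\]
It respects products, coproducts and Hain's projector. It therefore induces the symbol $Q_X/Q_k\to\T(V_X)$, which is bijective in weight $1$.

\subsection{Hodge realization}
Fix $x\in X(\C)$. Let $\mc O(\pi_X)$ be the ring of complex functions on the unipotent fundamental group of $(X(\C),x)$. Its elements are homotopy invariant iterated integrals, and it carries a functorial ind-mixed Hodge structure \cite{Hai87}. Its space of indecomposable elements is $Q_{geom}(X)$. By a \emph{Hodge substructure} we mean the complexification of a real mixed Hodge substructure. We embed $V_X$ in $\HH^1(X(\C),\C)\subset\mc O(\pi_X)$ by $d\log$. For $w\in T(V_X)$, we write $\int w$ for the corresponding iterated integral of $d\log$ forms.

We use three known results.
\begin{itemize}
\item The derived category of finite cell $\N_X$-modules is equivalent to the triangulated category of Tate motives over $X$ \cite[Theorem 5.3.2]{Lev}. No vanishing hypothesis is needed.
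\item There is a realization functor from motives over $X$ to the derived category of mixed Hodge modules, which commutes with the six operations \cite{Tub}.
\item The monodromy representation of an admissible variation of mixed Hodge structure with constant graded pieces is a morphism of mixed Hodge structures \cite{HZ}. Hence its matrix coefficients span a Hodge substructure of $\mc O(\pi_X)$.
\end{itemize}

\begin{prop}\label{prop:real}
There is a subalgebra $C_X\subset\mc O(\pi_X)$ which is a Hodge substructure and satisfies:
\begin{enumerate}
\item $\int\sigma(\beta)\in C_X$ for all $\beta\in\HH^0(B_X)$;
\item $C_X\cap\HH^1(X(\C),\C)\subset V_X\otimes\C$.
\end{enumerate}
Moreover, if $\sum u_i\otimes v_i$ is a symbol, then $\sum d\log u_i\wedge d\log v_i=0$.
\end{prop}

\begin{proof}
Let $\beta\in B_X$ be a cocycle of degree $0$ and weight $n$. It generates a finite dimensional right dg subcomodule $E=\bigoplus_{j\leq n}E_j$ of $B_X$, graded by weight. The twisted tensor product $E\otimes\N_X$ is a finite cell module, filtered by the $E_{\leq j}\otimes\N_X$. Its Hodge realization is an iterated extension of the complexes $E_j\otimes\Q(-j)$. The connecting maps between their cohomology sheaves vanish for weight reasons. So the cohomology sheaf in degree $0$ is an admissible variation $\mathbb V$ with
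\[
\on{gr}^W_{2j}\mathbb V=\HH^0(E_j)\otimes\Q(-j).
\]
The extension between two consecutive pieces is the Kummer variation of the map
\[
\theta_j:\HH^0(E_j)\longrightarrow\HH^0(E_{j-1})\otimes\mc O(X)^\times
\]
obtained by splitting off a last letter of weight $1$. Modulo constants, $\theta_1\cdots\theta_n(\beta)$ is $\sigma(\beta)$.

The subbundles $F^j\cap W_{2j}$ split the weight filtration, so they trivialize the holomorphic bundle of $\mathbb V$. By Griffiths transversality the connection is $d+\Theta$, where $\Theta$ lowers $j$ by exactly $1$. The components of $\Theta$ are therefore read on the consecutive extensions: they are the $d\log\theta_j$, up to a nonzero normalizing constant.

A loop acts by $1+\int\Theta+\int\Theta\Theta+\cdots$. Thus all matrix coefficients of the monodromy have the form $\int w$ with $w\in T(V_X)\otimes\C$, and $\int\sigma(\beta)$ is one of them. Let $C_X$ be the algebra generated by these coefficients, for all $\beta$. It is a Hodge substructure satisfying (1).

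Let $w$ have a nonzero component $w_l$ of maximal length $l$. On a product $(g_1-1)\cdots(g_l-1)$, where the $g_i$ are loops, $\int w$ takes the value $\langle w_l,[g_1]\otimes\cdots\otimes[g_l]\rangle$. So $\int w\in\HH^1(X(\C),\C)$ forces $w\in V_X\otimes\C$, which proves (2). The last assertion is the flatness $\Theta\wedge\Theta=0$.
\end{proof}

\section{Families of bar elements over split lines}\label{sec:split}

\subsection{A differential system for cycles}
Let $Y=\A^1_k\setminus\{a_1,\dots,a_r\}$ be a split line, with letters $t-a_i$. Choose $y\in Y(k)$, and let $\tilde\N$ be the kernel of $y^*:\N_Y\to\N_k$. Choose cocycles $\ell_i\in\tilde\N^1(1)$ representing $(t-a_i)/(y-a_i)$. By localization and homotopy invariance,
\begin{equation}\label{eq:loc}
\HH^*(Y,\Q(n))=\HH^*(k,\Q(n))\oplus\bigoplus_i\HH^{*-1}(k,\Q(n-1))\,\ell_i .
\end{equation}
Let $\mf d$ be the Lie algebra of derivations of $\mf f$ of positive degree, and put $\mf g=\mf f\rtimes\mf d$. Since our base point is not tangential, we use $\mf d$ where \cite{Sou13} uses Ihara's special derivations.

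\begin{lem}\label{lem:MC}
Equation \eqref{eq:MC} has a solution $\mc Z=\Lc+\mc D$ with
\[
\Lc\in\prod_n\tilde\N^1(n)\otimes\mf f_n,\qquad \mc D\in\prod_n\N_k^1(n)\otimes\mf d_n,\qquad \Lc_{(1)}=\sum_i\ell_i\otimes e_i,
\]
where a subscript $(n)$ denotes the component of weight $n$.
\end{lem}

\begin{proof}
Let $n\geq2$. Since $\mf d_{n-1}=\Hom(\mf f_1,\mf f_n)$, Equation \eqref{eq:loc} says that
\[
\mu:\N_k(n-1)\otimes\mf d_{n-1}\longrightarrow\tilde\N(n)\otimes\mf f_n,\qquad \eta\longmapsto[\eta,\Lc_{(1)}],
\]
is a quasi-isomorphism of degree $1$.

Suppose that $\mc Z'=\sum_{j<n}\Lc_{(j)}+\sum_{j<n-1}\mc D_{(j)}$ solves \eqref{eq:MC} modulo the ideal $\mf f_{\geq n}\oplus\mf d_{\geq n-1}$. Put $\kappa=\partial\mc Z'+\frac12[\mc Z',\mc Z']$, and let $\kappa_{\mf f}$ and $\kappa_{\mf d}$ be its components on $\mf f_n$ and $\mf d_{n-1}$. The identity $\partial\kappa=[\kappa,\mc Z']$ gives $\partial\kappa_{\mf d}=0$ and $\partial\kappa_{\mf f}=\mu(\kappa_{\mf d})$.

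As $\mu$ is injective on cohomology, we can write $\kappa_{\mf d}=-\partial\mc D_{(n-1)}$. Then $\kappa_{\mf f}+\mu(\mc D_{(n-1)})$ is closed. As $\mu$ is surjective on cohomology, we can add a cocycle to $\mc D_{(n-1)}$ so that this element becomes a boundary $-\partial\Lc_{(n)}$. This completes the inductive step.
\end{proof}

In coordinates, the cycles $\Lc_W=\langle T_W,\Lc\rangle$ and the constant cycles $\mc C_U^W=\langle T_W,\mc D[U]\rangle$ satisfy
\begin{equation}\label{eq:ED}
\partial\Lc_W=-\sum_{U<U'}\alpha^W_{U,U'}\Lc_U\Lc_{U'}-\sum_{|U|<|W|}\mc C_U^W\Lc_U .
\end{equation}

\subsection{The associated bar elements}
Extend $T_W$ by zero on $\mf d$, and let $\Lc_W^B$ be its image under \eqref{eq:adj}. This is a cocycle of degree $0$ whose component of tensor length $1$ is $\Lc_W$.

\begin{thm}\label{thm:split}
One has $\sigma(\Lc^B_W)=T_W$ and $Q_Y=Q_k\oplus\bigoplus_W\Q\,\Lc_W^B$. In particular $Y$ has a Lyndon basis.
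\end{thm}

\begin{proof}
Modulo constants, the class of $\mc Z_{(1)}$ is $\sum(t-a_i)\otimes e_i$. So the first claim follows from \eqref{eq:adj}.

Write $\T=\T(V_Y)$ and $\mc R=\N_k\otimes_{\Omega(\mf d^*)}\Omega(\mf g^*)$. The algebra $\mc R$ is $\N_k\otimes\Omega(\T)$ with the differential \eqref{eq:ED}, and $\mc Z$ defines a morphism $\mc R\to\N_Y$. Filter $\mc R$ increasingly by the weight of the second factor. This filtration is finite in each weight, and the associated graded algebra is the untwisted product $\N_k\otimes\Omega(\T)$.

Since $\mf f$ is free, $\Omega(\T)$ is acyclic in weights at least $2$. So $\mc R$ is quasi-isomorphic to its filtration step of index $1$, and \eqref{eq:loc} shows that $\mc R\to\N_Y$ is a quasi-isomorphism.

Now consider the chain map $B_{com}(\N_k)\oplus\T\to B_{com}(\mc R)$ given on $\T\subset\mf g^*$ by adjunction. Its associated graded map is the composite of the quasi-isomorphisms
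\[
B_{com}(\N_k)\oplus\T\to B_{com}(\N_k)\oplus B_{com}\Omega(\T)\to B_{com}(\N_k\otimes\Omega(\T)).
\]
It is therefore a quasi-isomorphism, and we conclude by taking $\HH^0$.
\end{proof}

\section{Lyndon words over a curve of arbitrary genus}\label{sec:genus}

\subsection{Primitive systems of units}

\begin{defn}\label{def:prim}
Let $f=(f_1,\dots,f_r)$, with $r\geq2$, be units on a smooth affine curve $Y$ which are independent in $V_Y$. The system $f$ is \emph{primitive} if, for every $N\geq1$, the morphism $f^N:Y\to\Gm^r$ is finite and birational onto its image.
\end{defn}

Finiteness means that every puncture of $Y$ is a zero or a pole of some $f_i$. The next lemma shows that primitivity is only a normalization.

\begin{lem}\label{lem:fact}
Let $f_1,\dots,f_r$, with $r\geq2$, be units on a variety $X$ which are independent in $V_X$. Suppose that $f:X\to\Gm^r$ has one-dimensional image. Then some power $f^N$ is the pull-back of a primitive system by a dominant $k$-morphism from $X$ to a curve.
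\end{lem}

\begin{proof}
Let $C$ be the closure of the image over $\C$. By independence it is not a coset of a subtorus, so the group of translations preserving it is finite. Let $N$ be its order, and let $C'$ be the image of $C$ under the $N$-th power map.

If $u^N$ preserves $C'$, then $uC=\zeta C$ for some $\zeta\in\mu_N^r$, and so $u^N=1$. Hence no nontrivial translation preserves $C'$. It follows that $C'\cap\zeta C'$ is finite for each torsion point $\zeta\neq1$, so every power map is birational on $C'$. The curve $C'$ is defined over $k$, and its normalization is the required curve.
\end{proof}

\begin{exm}\label{ex:prim}
On any projective complex curve, let $f_1$ be a nonconstant function. Let $f_2$ have a single pole, at a point $P$ where $d\log f_1$ is regular and nonzero. A map of curves through which $f_1^N$ and $f_2^N$ factor is unramified at $P$ and has $\{P\}$ as a fibre, so it has degree $1$. Thus $(f_1,f_2)$ is primitive on the complement of its zeros and poles.

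On $\Gm\setminus\{a_1,\dots,a_q\}$, the pair $f_1=t$, $f_2=\prod_i(t-a_i)^i$ is primitive. Indeed $\C(f_1^N,f_2^N)=\C(t^d)$ for some $d$, and the divisor of $f_2$ is $\mu_d$-invariant only for $d=1$.
\end{exm}

In the rest of this section $Y$ is a complex curve with a primitive system $f$, and $V$ is the span of the $f_i$. We fix $y\in Y$ and scale $f$ so that $f_i(y)=1$. Let $\bar Y$ be the compactification and $D=\bar Y\setminus Y$. For $P\in D$ put $v_P=(\on{ord}_Pf_i)_i$. These vectors are nonzero and span $\Q^r$. Let $g_1,\dots,g_b$ be free generators of $\pi_1(Y,y)$.

\subsection{A difference module and its single-valued matrix}
Let $s=(s_1,\dots,s_r)$ be indeterminates, and put $K=\C(s)$ and
\[
\omega_s=\sum_is_i\,d\log f_i,\qquad \bar\omega_s=\sum_is_i\,d\log\bar f_i,\qquad \chi(g)=\exp\int_g\omega_s .
\]
Consider the finitely generated $\C[s]$-module
\[
\mc M=\mathbb H^1\Big(\bar Y,\ \mc O[s]\xrightarrow{\ d+\omega_s\ }\Omega^1(\log D)[s]\Big),
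\]
and put $M=\mc M\otimes K$. Since $n+\langle s,v_P\rangle$ is invertible in $K$ for all $n\in\Z$, the space $M$ is also the cokernel of $d+\omega_s:\mc O(Y)\otimes K\to\Omega^1(Y)\otimes K$. Define $\mc M'$ and $M'$ in the same way on the complex conjugate curve, using $d-\bar\omega_s$.

Let $\varepsilon_i$ be the standard basis of $\Z^r$. There are semilinear bijections of $M$ and $M'$ given by
\[
(\tau_i\alpha)(s)=f_i\,\alpha(s+\varepsilon_i),\qquad (\tau'_i\alpha')(s)=\bar f_i^{-1}\alpha'(s+\varepsilon_i).
\]

\begin{lem}\label{lem:simple}
For every $N\geq1$, the only $K$-subspaces of $M$ stable under all $\tau_i^{\pm N}$ are $0$ and $M$.
\end{lem}

\begin{proof}
Let $t_i$ be the coordinates of $\Gm^r$. The cokernel $M_0$ of $d+\omega_s:\mc O(Y)[s]\to\Omega^1(Y)[s]$ is the module of global sections of the direct image under $f^N$ of the right $\mc D$-module $\Omega^1_Y$. Here $t_i\partial/\partial t_i$ acts by $s_i/N$, and $t_i$ acts by $\tau_i^N$.

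As $f^N$ is finite and birational onto its image, the corresponding perverse sheaf is the intersection complex of that image. So $M_0$ is simple by the Riemann--Hilbert correspondence \cite[Chapters 7 and 8]{HTT}. A nonzero stable subspace of $M=M_0\otimes K$ has nonzero preimage in $M_0$, and is therefore all of $M$.
\end{proof}

For $m\in\C^r$, let $\Lambda_m$ be the ring of germs of holomorphic functions of $s$ at $m$. Let $L_m$ be the local system $f^{-s}\Lambda_m$ on $Y$. The modules
\[
\mc H_m=\HH^1(Y,L_m)=\Lambda_m^b\big/\Lambda_m\cdot(\chi(g_a)-1)_{1\leq a\leq b}
\]
are the stalks of a coherent analytic sheaf $\mc H$ on $\C^r$. The sections of $L_m$ are the solutions of $d+\omega_s$. Multiplication by the single-valued function $|f|^{2s}=\prod|f_i|^{2s_i}$ identifies them with the solutions of $d-\bar\omega_s$. By GAGA and restriction to $Y$ we get two comparison maps
\[
\mc M^{an}\xrightarrow{\ c\ }\mc H\xleftarrow{\ c'\ }\mc M'^{\,an}.
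\]
Let $D_\pm(m)$ be the set of $P\in D$ such that $\pm\langle m,v_P\rangle$ is a positive integer. Let $\mc H_m^\pm\subset\mc H_m$ consist of the classes which vanish on small circles around the points of $D_\pm(m)$.

\begin{lem}\label{lem:lattice}
On stalks at $m$, the maps $c$ and $c'$ are injective, with images $\mc H_m^+$ and $\mc H_m^-$ respectively.
\end{lem}

\begin{proof}
Let $t$ be a coordinate at $P\in D$. After multiplication by an invertible holomorphic function, $d+\omega_s$ becomes
\[
t^n\longmapsto(n+\langle s,v_P\rangle)\,t^n\,dt/t .
\]
If $P\in D_+(m)$, the factors with $n\geq0$ are invertible in $\Lambda_m$, so the logarithmic complex is acyclic at $P$. Otherwise the factors with $n<0$ are invertible, so it computes the cohomology of a punctured disc.

Hence $\mc M_m^{an}$ is the first cohomology group of $L_m$ relative to the circles around $D_+(m)$. Since $v_P\neq0$, the system $L_m$ has no nonzero section on any of these circles. The relative group is therefore $\mc H^+_m$. For $c'$ the argument is the same, with the factors $n-\langle s,v_P\rangle$.
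\end{proof}

In particular $c$ and $c'$ are isomorphisms generically, and also at $s=0$. Let $\mc K$ be the field of meromorphic functions on $\C^r$. The \emph{single-valued matrix} is
\[
\Sigma=c'^{-1}c\ \in\ \Hom_K(M,M')\otimes_K\mc K .
\]
On smooth forms it is induced by multiplication by $|f|^{2s}$. As $|f|^{2s}f_i=\bar f_i^{-1}|f|^{2(s+\varepsilon_i)}$, we have
\begin{equation}\label{eq:contig}
\Sigma\,\tau_i=\tau_i'\,\Sigma .
\end{equation}
Let $\mc W$ be the smallest $K$-subspace of $\Hom_K(M,M')$ with $\Sigma\in\mc W\otimes\mc K$. It contains invertible maps, since the determinant does not vanish identically on it. Let $\mc A\subset\End_K(M)$ be the algebra generated by the $w^{-1}w'$, where $w,w'\in\mc W$ and $w$ is invertible.

\begin{prop}\label{prop:A}
One has $\mc A=\End_K(M)$.
\end{prop}

\begin{proof}
\emph{Step 1: $\mc A$ is central simple.} By \eqref{eq:contig} and minimality, $\tau_i'\mc W\tau_i^{-1}=\mc W$. So the $\tau_i$ normalize $\mc A$. The proper subspace $\on{rad}(\mc A)M$ of $M$ is then stable, hence zero by Lemma \ref{lem:simple}. Thus $\mc A$ is semisimple.

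For some $N$, the $\tau_i^N$ commute with the finitely many central idempotents of $\mc A$. By Lemma \ref{lem:simple} again, the centre of $\mc A$ is a field. All translations by $\Z^r$ extend to this finite extension of $K$. Its branch locus in $\A^r$ is therefore a $\Z^r$-invariant proper algebraic subset, so it is empty. As $\C^r$ is simply connected, the centre is $K$.

\emph{Step 2: the commutant preserves two lattices.} The commutant $\mc E$ of $\mc A$ is central simple, of some dimension $d^2$. By the double centralizer theorem it suffices to prove $d=1$.

Fix an invertible $w\in\mc W$, and let $e\in\mc E$ act on $M'$ by $wew^{-1}$. Every element of $\mc W$ is then $\mc E$-linear, and so is $\Sigma$. Over a dense Zariski open subset of $\A^r$, the algebra $\mc E$ extends to an Azumaya algebra acting on $\mc M$ and $\mc M'$.

Choose $P_1,P_2\in D$ with $v_{P_1}$ and $v_{P_2}$ independent. The integer points of an open cone are Zariski dense. So there is $m\in\Z^r$ in our open subset with $P_1,P_2\in D_-(m)$ and $\langle m,v_P\rangle\neq0$ for all $P\in D$. Write $\Lambda=\Lambda_m$, and let $\mc E_m$ be the resulting Azumaya algebra over $\Lambda$.

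Since the $f_i$ are independent, the elements $\chi(g_a)-1$ generate the maximal ideal of $\Lambda$. As $r\geq2$ they have no common factor, so $\mc H_m$ is torsion free. By Lemma \ref{lem:lattice}, $\mc E_m$ acts on $\mc H_m\otimes\on{Frac}\Lambda$ and preserves both $\mc H_m^+$ and $\mc H_m^-$. It therefore acts on
\[
\mc P=\mc H_m^+/(\mc H_m^+\cap\mc H_m^-).
\]

\emph{Step 3: a module of dimension one.} Put $\lambda_P=\langle s-m,v_P\rangle$. The first cohomology group of $L_m$ on the circle around $P$ is $\Lambda/(\lambda_P)$. By Poincar\'e duality $\HH^2_c(Y,L_m)=\HH_0(Y,L_m)=\C$, and in the exact sequence
\[
\mc H_m\longrightarrow\bigoplus_{P\in D}\Lambda/(\lambda_P)\longrightarrow\C\longrightarrow0
\]
each summand maps onto $\C$. As $D$ is the disjoint union of $D_+(m)$ and $D_-(m)$, we get
\[
\mc P\simeq\ker\Big(\bigoplus_{P\in D_-(m)}\Lambda/(\lambda_P)\longrightarrow\C\Big).
\]
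Group the summands according to the hyperplane $\lambda_P=0$. This writes the direct sum as $\mc P_1\oplus\cdots\oplus\mc P_q$, where $\mc P_l$ is free over $\Lambda/(\lambda_l)$ and the linear forms $\lambda_l$ are pairwise non-proportional. By the choice of $m$ we have $q\geq2$, so each projection $\mc P\to\mc P_l$ is onto.

The kernel of this projection is the submodule killed by $\prod_{l'\neq l}\lambda_{l'}$, which is stable under $\mc E_m$. So $\mc E_m$ acts on each $\mc P_l$, and then on
\[
(\mc P_1\oplus\cdots\oplus\mc P_q)/\mc P\simeq\C .
\]
The residue algebra of $\mc E_m$ is the algebra of complex $d\times d$ matrices. It has a module of dimension $1$, so $d=1$.
\end{proof}

\subsection{The action of the Hodge group}
We recall some facts from \cite[Section 2]{CKS} and \cite{Del}. A real mixed Hodge structure has Deligne's bigrading $I^{p,q}$, with $F^p=\bigoplus_{p'\geq p}I^{p',q}$. It also has an operator $\Delta=\sum_{p,q<0}\Delta_{p,q}$, with $\Delta_{p,q}$ of bidegree $(p,q)$, such that
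\[
\gamma_0I^{p,q}=\overline{I^{q,p}},\qquad\text{where }\gamma_0=\exp(-2\sqrt{-1}\,\Delta).
\]
These data are compatible with morphisms, duals and tensor products. Let $\Gamma$ be the complex pro-unipotent group whose Lie algebra is freely generated by the $\Delta_{p,q}$. It acts on the complexification of every mixed Hodge structure, trivially on direct sums of pure ones, and it preserves Hodge substructures.

Let $\Pi$ be the completed complex group algebra of $\pi_1(Y,y)$, which is dual to $\mc O(\pi_Y)$. Its augmentation ideal $J$ is a free left module on the $x_a=g_a-1$. Put $R=\C\langle\!\langle e_1,\dots,e_r\rangle\!\rangle$. The iterated integrals of the $d\log f_i$ define a surjection
\[
\rho:\Pi\longrightarrow R.
\]
Let $S=\C[[s]]$, with maximal ideal $\mf m$ and fraction field $\hat K$. Let $\on{ab}:R\to S$ send $e_i$ to $s_i$. Then $\on{ab}\circ\rho=\chi$ is the map induced by $f$ to the completed group algebra $S$ of $\pi_1(\Gm^r)$. It is a morphism of pro-mixed Hodge structures, with $s_i$ of type $(-1,-1)$. The group $\Gamma$ acts trivially on $S$, so $\chi\circ\gamma=\chi$ for all $\gamma\in\Gamma$.

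The module of cocycles $Z=\Hom_\Pi(J,S)$ is free of rank $b$ over $S$. For $u\in R$ without constant term, write $u=\sum_i(\partial_iu)e_i$. Then
\[
z_i=\on{ab}\circ\partial_i\circ\rho\qquad(1\leq i\leq r)
\]
are linearly independent elements of $Z$, and $\sum s_iz_i=\chi|_J$.

\begin{prop}\label{prop:irr}
Let $\Gamma'$ be a normal subgroup of $\Gamma$ with nilpotent quotient. Then the $z_i\circ\gamma$, for $1\leq i\leq r$ and $\gamma\in\Gamma'$, span $Z\otimes_S\hat K$.
\end{prop}

\begin{proof}
Put $H=Z/S\chi|_J$. This is the completion of $\mc H_0$, and it is torsion free because $r\geq2$. The span in question is $\Gamma'$-stable, contains $\chi|_J$, and has dimension at least $2$. So it suffices to show that $\Gamma'$ acts irreducibly on $H\otimes\hat K$.

\emph{The two filtrations.} Let $\mathbb S_n$ be the pull-back by $f$ of the logarithmic variation. Its flat bundle is $\mc O\otimes S/\mf m^n$ with the connection $d+\omega_s$. Its rational sections are $f^{-s}\Q[2\pi\sqrt{-1}\,s]$, and $F^{-p}$ is spanned by the polynomials of degree at most $p$. Consequently $\bar F^{-p}=|f|^{-2s}F^{-p}$.

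We have $H=\varprojlim\HH^1(Y,\mathbb S_n)$. By \cite{SZ}, the cohomology of an admissible variation on a curve has a mixed Hodge structure, compatible with long exact sequences, whose Hodge filtration comes from the logarithmic de Rham complex. The map $Z\to H$ is the connecting map attached to the exact sequences
\[
0\to J/J^{n+1}\to\Pi/J^{n+1}\to\C\to0,
\]
which underlie sequences of admissible variations \cite{HZ}. It is therefore $\Gamma$-equivariant. Moreover $F^{-p}H$ is the image of the finite dimensional space
\[
\mathbb H^1\big(\bar Y,\ \mc O\otimes\C[s]_{\leq p}\to\Omega^1(\log D)\otimes\C[s]_{\leq p+1}\big).
\]
As $H=\prod I^{p,q}$, it follows that
\[
c(\mc M)=\bigcup_pF^{-p}H=\bigoplus_{p,q}I^{p,q}.
\]
By conjugation, $c'(\mc M')=\bigcup_p\bar F^{-p}H=\bigoplus\overline{I^{q,p}}$. Hence $\gamma_0\,c(\mc M)=c'(\mc M')$. So $\Sigma_0=c'^{-1}\gamma_0c$ is an isomorphism $M\to M'$ defined over $K$.

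\emph{Irreducibility under $\Gamma$.} Identify $H\otimes\hat K$ with $M\otimes\hat K$ by $c$. The operators $\Delta_{p,q}$ are $S$-linear and preserve $\bigoplus I^{p,q}$. They thus generate a $K$-subalgebra $\mc B$ of $\End_K(M)$. Every $S$-submodule of $\End_S(H)$ is closed. Taking exponentials and logarithms, we see that the $\hat K$-span of the image of $\Gamma$ is $\mc B\otimes\hat K$.

Expansion at $s=0$ embeds $\mc K$ in $\hat K$, and $\Sigma=\Sigma_0\gamma_0^{-1}$ lies in $\Sigma_0\mc B\otimes\hat K$. So $\mc W\subset\Sigma_0\mc B$, and hence $\mc A\subset\mc B$. By Proposition \ref{prop:A}, the action of $\Gamma$ is absolutely irreducible.

\emph{Irreducibility under $\Gamma'$.} Let $G$ be the Zariski closure over $\hat K$ of the image of $\Gamma$. It is connected because $\Gamma$ is divisible. Being absolutely irreducible, it is reductive with scalar centre. Its derived group is therefore perfect and irreducible. Since $\Gamma'$ contains a term of the derived series of $\Gamma$, its Zariski closure contains this derived group.
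\end{proof}

\subsection{Generators for the geometric Lie coalgebra}

\begin{thm}\label{thm:gen}
Let $Y$ be a smooth affine complex curve, and let $V$ be spanned by a primitive system of units. Let $C$ be a Hodge substructure of $\mc O(\pi_Y)$.
\begin{enumerate}
\item If $C$ contains $\int T^{\met}(V)$, then it contains $\HH^1(Y,\C)$.
\item If $C$ contains $\int T(V)$, then $C=\mc O(\pi_Y)$.
\end{enumerate}
In particular, the classes of the $\int T_W$ lie in no proper Hodge substructure of $Q_{geom}(Y)$.
\end{thm}

\begin{proof}
(1) The map
\[
g\longmapsto\begin{pmatrix}\on{ab}(g)&\on{ab}\partial_i(g-1)\\0&1\end{pmatrix}
\]
is a homomorphism from $\F$ to a metabelian group. Hence the Taylor coefficients of $z_i$ belong to $\int T^{\met}(V)$. The annihilator $C^\perp\subset J$ is therefore killed by the $z_i$. As it is $\Gamma$-stable, Proposition \ref{prop:irr} shows that it is killed by all of $Z$. Now $Z/\mf mZ=(J/J^2)^*$, so $C^\perp\subset J^2$. This proves (1).

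(2) Put $I=\bigcap_{\gamma\in\Gamma}\ker(\rho\gamma)$. Then $C^\perp\subset I\subset J$, so it suffices to prove $I=0$.

Let $U_j$ be the part of degree $j$ of the enveloping algebra of $\mf f'$. Let $R^j$ be the closed right ideal of $R$ generated by $\bigoplus_{l\geq j}U_l$. It is two-sided, because $[e_i,U_l]\subset U_{l+1}$. We have $R^0=R$ and $\bigcap R^j=0$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
R^j/R^{j+1}=U_j\otimes S,
\]
where $R$ acts on the right through $\on{ab}$.

Let $u=\sum_au_ax_a\in I$. We claim that $\rho(u_a)=0$ for all $a$. If not, let $j$ be maximal such that all $\rho(u_a)$ lie in $R^j$. Let $\bar u_a\in U_j\otimes S$ be their classes, which are not all zero.

Let $\mf p\subset\Pi$ be the Lie algebra of primitive elements. Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $\mf p$ modulo brackets of length at least $j+2$. The quotient $\Gamma/\Gamma'$ is nilpotent. The map $\rho$ sends such brackets into $R^{j+1}$, and $\mf p$ generates $\Pi$ topologically. Hence
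\[
\rho\gamma\equiv\rho\pmod{R^{j+1}}\qquad\text{for all }\gamma\in\Gamma'.
\]
Applying $\partial_i$ to $\rho\gamma(u)=0$ gives $\sum_a\rho\gamma(u_a)\,\partial_i\rho\gamma(x_a)=0$. For $\gamma\in\Gamma'$, reduction modulo $R^{j+1}$ yields
\[
\sum_a\bar u_a\,(z_i\circ\gamma)(x_a)=0 .
\]
By Proposition \ref{prop:irr}, the vectors $\big((z_i\circ\gamma)(x_a)\big)_a$ span $\hat K^b$. So all $\bar u_a$ vanish, a contradiction. This proves the claim.

Thus $I\subset\ker(\rho)J$. Both $I$ and $J$ are $\Gamma$-stable, so for every $\gamma\in\Gamma$ we have
\[
I\subset\ker(\rho\gamma)J=\bigoplus_a\ker(\rho\gamma)\,x_a .
\]
Intersecting over $\gamma$ gives $I\subset IJ$. Hence $I\subset\bigcap_nJ^n=0$.

For the last assertion, apply (2) to the preimage in $\mc O(\pi_Y)$ of a Hodge substructure of $Q_{geom}(Y)$.
\end{proof}

\section{Relative bases over an arbitrary variety}\label{sec:basis}

\subsection{Lifting Lyndon words}

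\begin{thm}\label{thm:lift}
Let $X$ be a variety over $k$ and $V\subset V_X$ a subspace of dimension at least $2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma(Q_X)$ contains $\T^{\met}(V)$;
\item[(b)] $\sigma(Q_X)$ contains $\T(V)$;
\item[(c)] $V\subset\phi^*V_Y$ for some $k$-morphism $\phi$ from $X$ to a split line $Y$.
\end{enumerate}
In this case, each element of $\T(V)$ is the symbol of a linear combination of the bar elements $\phi^*\Lc_W^B$.
\end{thm}

\begin{proof}
Theorem \ref{thm:split} shows that (c) implies (b) and the last assertion. Clearly (b) implies (a).

Assume (a), and choose units $f_1,\dots,f_r$ giving a basis of $V$. The tensors $f_i\otimes f_j-f_j\otimes f_i$ are symbols, so $d\log f_i\wedge d\log f_j=0$ by Proposition \ref{prop:real}. Hence the image of $f$ is a curve. By Lemma \ref{lem:fact} there is a dominant $k$-morphism $\phi:X\to Y$ such that $V$ is the pull-back of the span of a primitive system on $Y$. We denote this span by $V$ as well.

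The preimage of $C_X$ in $\mc O(\pi_Y)$ is a Hodge substructure and a subalgebra. By (a) it contains $\int\T^{\met}(V)$, hence $\int T^{\met}(V)$. By Theorem \ref{thm:gen}(1) it contains $\HH^1(Y(\C),\C)$. Proposition \ref{prop:real}(2) now gives
\begin{equation}\label{eq:incl}
\phi^*\HH^1(Y(\C),\C)\subset V_X\otimes\C .
\end{equation}

The right-hand side is of Hodge type $(1,1)$, and $\phi^*$ is injective since $\phi$ is dominant. So $Y$ has genus $0$. It has at least $r+1\geq3$ geometric punctures.

By \eqref{eq:incl}, the Galois equivariant injection $V_{Y_{\bar k}}\to V_{X_{\bar k}}$ lands in $V_X$. So $\on{Gal}(\bar k/k)$ fixes every divisor of degree $0$ supported on the punctures. It therefore fixes each puncture, and $Y$ is a split line.
\end{proof}

\subsection{Varieties with a Lyndon basis}

\begin{thm}\label{thm:basis}
Let $X$ be a variety over $k$ with $\dim V_X\geq2$.
\begin{enumerate}
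\item $X$ has a Lyndon basis if and only if some morphism $\phi$ to a split line $Y$ induces an isomorphism $Q_Y/Q_k\to Q_X/Q_k$. The $\phi^*\Lc_W^B$ are then such a basis.
\item Suppose that $X$ satisfies Beilinson--Soul\'e vanishing. Then $X$ has a Lyndon basis if and only if $V_X=\phi^*V_Y$ for some morphism $\phi$ to a split line $Y$, and
\begin{equation}\label{eq:rig}
\HH^1(X,\Q(n))=\HH^1(k,\Q(n))\qquad\text{for all }n\geq2 .
\end{equation}
\end{enumerate}
\end{thm}

Beilinson's rigidity conjecture predicts that \eqref{eq:rig} always holds.

\begin{proof}
If $X$ has a Lyndon basis, then Theorem \ref{thm:lift} gives $\phi$ with $V_X=\phi^*V_Y$. The conditions in (1) and (2) also imply this equality, so we may assume it. By Theorem \ref{thm:split}, the composite
\[
Q_Y/Q_k\xrightarrow{\ \phi^*\ }Q_X/Q_k\xrightarrow{\ \sigma\ }\T(V_X)
\]
is then bijective. This proves (1).

For (2), note that the rational motivic cohomology of $Y$ injects into that of $k(Y)$, by \eqref{eq:loc} and residues. The latter injects into that of any extension field. So $\phi^*$ is injective on motivic cohomology, and $Y$ and $k$ satisfy Beilinson--Soul\'e vanishing too.

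Under this vanishing, $\Omega(Q_X)$ is a $1$-minimal model of $\N_X$ (\cite[Section 2]{BK}, \cite[Part IV]{KM}). This means that the kernel of the cobracket is $\HH^1(\N_X)$ and that $\HH^2(\Omega(Q_X))$ injects into $\HH^2(\N_X)$. The same holds for $Y$. Hence $\phi^*:Q_Y\to Q_X$ is injective, and so is the induced map on $\HH^2(\Omega(\cdot))$.

If $X$ has a Lyndon basis, then $Q_X=Q_Y$. Comparing the kernels of the cobrackets and using \eqref{eq:loc} gives \eqref{eq:rig}.

Conversely, assume \eqref{eq:rig}. We have $Q_X=Q_Y$ in weight $1$. Suppose this holds in weights less than $n$, and let $\xi\in Q_X$ have weight $n\geq2$. Then $\delta\xi$ is a cocycle of $\Omega(Q_Y)$ which bounds in $\Omega(Q_X)$. So $\delta\xi=\delta\xi'$ for some $\xi'\in Q_Y$. By \eqref{eq:rig}, $\xi-\xi'$ lies in $Q_k$. Thus $Q_X=Q_Y$.
\end{proof}

\begin{coro}\label{cor:line}
Let $k$ be a number field and $X$ the complement in $\p^1_k$ of closed points $P_0,\dots,P_r$, with $r\geq2$. Then $X$ has a Lyndon basis if and only if there is $\phi\in k(t)$ such that each $P_i$ is the set-theoretic fibre of $\phi$ over a point of $\p^1(k)$.
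\end{coro}

\begin{proof}
Number fields satisfy Beilinson--Soul\'e vanishing by Borel's theorem. By localization, $X$ satisfies it too, together with \eqref{eq:rig}. As $\dim V_X=r$, the equality $V_X=\phi^*V_Y$ means that $\phi$ is nonconstant and $Y$ has $r+1$ punctures. Their fibres are $r+1$ disjoint nonempty subsets of $\{P_0,\dots,P_r\}$, so each is a single closed point.
\end{proof}

\begin{exm}
Over $\Q$, the curve $\Gm\setminus\{t^2+1=0\}$ has a Lyndon basis, by $\phi=t^2$, although its motive is not mixed Tate.

The curve $\Gm\setminus\{t^2+t+1=0\}$ has none. Indeed $\phi$ would be $t^d$ up to an automorphism of $\p^1$, and the two primitive cube roots of unity are not a fibre of such a map. The Steinberg symbol
\[
\{t,t^2+t+1\}=\tfrac13\{t^3,1-t^3\}-\{t,1-t\}
\]
vanishes rationally, so the word $01$ lifts. By Theorem \ref{thm:lift}, some longer word $0^a1^b$ does not.
\end{exm}

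\subsection{Two letters suffice}
By Example \ref{ex:prim}, every split line carries a primitive pair.

\begin{coro}\label{cor:two}
Let $Y$ be a split line over a number field $k$, and let $(f_1,f_2)$ be a primitive pair on $Y$. Choose homogeneous lifts $\xi_W\in Q_Y$ of the Lyndon words in these two letters. Then the smallest graded Lie subcoalgebra of $Q_Y$ containing $Q_k$ and the $\xi_W$ is $Q_Y$.
\end{coro}

\begin{proof}
Call this subcoalgebra $Q'$. As $Y$ satisfies Beilinson--Soul\'e vanishing, $Q'$ is the space of indecomposable elements of a graded Hopf subalgebra $H'$ of $\HH^0(B_Y)$. The finite dimensional graded subcomodules of $H'$ are mixed Tate motives over $Y$ \cite{Lev}. As in the proof of Proposition \ref{prop:real}, the monodromy coefficients of their Hodge realizations span $\int\sigma(H')\otimes\C$.

This space is therefore a Hodge substructure, and it contains all iterated integrals of $d\log f_1$ and $d\log f_2$. By Theorem \ref{thm:gen}(2), $\sigma(H')=T(V_Y)$. Hence $\sigma(Q')=\T(V_Y)$, and Theorem \ref{thm:split} gives $Q'=Q_Y$.
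\end{proof}

\end{document}
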